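\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\into}{\int_\Omega}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical double phase problems by truncation]
{Concentration-compactness and multiplicity for critical double phase problems: short proofs by truncation}
\author{Claude}
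\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the concentration-compactness principle of Ha and Ho for double phase spaces with variable exponents, with the same hypotheses and the same constant. The Sobolev inequality is applied once, to the part of the sequence above a large height. No Brezis--Lieb lemma, reverse H\"older lemma or differentiation of measures is needed. The same truncation verifies the Palais--Smale condition directly and yields the multiplicity theorems of Ha and Ho as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-M\left(\into\mathcal A(x,\nabla u)\diff x\right)\operatorname{div}A(x,\nabla u)=\lambda f(x,u)+\theta B(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the loss of compactness caused by its last term. Here $\Omega\subset\R^N$ is a bounded Lipschitz domain, $\lambda,\theta>0$, $M$ is a Kirchhoff coefficient, $f$ is a Carath\'eodory function, and
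\begin{gather*}
\mathcal A(x,\xi):=\frac{|\xi|^{p(x)}}{p(x)}+a(x)\frac{|\xi|^{q(x)}}{q(x)},\qquad A:=\nabla_\xi\mathcal A,\\
B(x,t):=c_1(x)|t|^{r_1(x)-2}t+c_2(x)a(x)^{\frac{r_2(x)}{q(x)}}|t|^{r_2(x)-2}t.
\end{gather*}
The exponents $r_1$ and $r_2$ may reach $p^*$ and $q^*$, where $h^*:=Nh/(N-h)$.

The energy space $W_0^{1,\cH}(\Omega)$ was studied by Crespo-Blanco, Gasi\'nski, Harjulehto and Winkert \cite{CGHW}, and the embedding that allows this growth is due to Ho and Winkert \cite{HW}. Ha and Ho \cite{HH} proved a concentration-compactness principle in this space and deduced three multiplicity theorems for \eqref{P}. Their principle extends that of Lions \cite{Lions} and its variable exponent version due to Fern\'andez Bonder and Silva \cite{BS}; see also Fu \cite{Fu}. Related principles have since been obtained on $\R^N$ \cite{HH2}, for logarithmic double phase growth \cite{ACW}, and in general Musielak--Orlicz spaces under a global gap condition on the growth exponents \cite{BB}.

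The proof in \cite{HH} follows the scheme of \cite{Lions,BS} and localizes the Sobolev inequality twice. Given $u_n\rightharpoonup u$, it first treats $u_n-u$. The Brezis--Lieb lemma, an auxiliary limit measure for $\nabla(u_n-u)$, estimates of Luxemburg norms with respect to varying measures, and a reverse H\"older lemma show that the defect measure is atomic. It then treats $u_n$ near each atom to compare the masses, which requires a scale-invariant estimate for the gradient of the cut-off function.

We replace $u_n-u$ by the tail $\operatorname{sign}(u_n)(|u_n|-k)_+$. Like $u_n-u$, it carries the whole defect, and it is small in lower order norms when $k$ is large. Unlike $u_n-u$, it has a gradient bounded pointwise by $|\nabla u_n|$. One application of the Sobolev inequality therefore compares the defect measure directly with the given energy measure, on all Borel sets and with the right constant (Lemma~\ref{L.key}). On a single point this is the required inequality between masses, and on a finite partition it gives atomicity. The only convergence tools are the theorems of Rellich, Vitali and Lebesgue. Used as a test function, the same tail gives compactness of Palais--Smale sequences with no localization (Lemma~\ref{L.PS}).

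Several ingredients are classical. The truncation is Stampacchia's \cite{St}. Truncations in height were used for concentration-compactness in the Moser--Trudinger setting by \v Cern\'y, Cianchi and Hencl \cite{CCH}, and for almost everywhere convergence of gradients in critical problems by de Valeriola and Willem \cite{dVW}. That a superlinear inequality between measures of sets forces atomicity is Lions' observation \cite{Lions}; see also \cite{Evans,Fu}. In the applications we cut off the functional as Garc\'ia Azorero and Peral \cite{GP} do, freeze $M$ as in \cite{HH}, and follow the minimax scheme of Silva and Xavier \cite{SX}. Our contribution is the use of the tails in Lemmas~\ref{L.key} and~\ref{L.PS}. No result of \cite{HH} is used.

Section~\ref{S.main} states the theorems and Section~\ref{S.pre} recalls the function spaces. The concentration-compactness principle is proved in Section~\ref{S.ccp}, and the multiplicity results in Section~\ref{S.mult}.

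\section{Main Results}\label{S.main}

For $h\in C(\close)$ and $\emptyset\ne U\subset\close$, put $h_U^-:=\inf_Uh$ and $h_U^+:=\sup_Uh$. The subscript is omitted when $U=\close$. Let $C_+(\close):=\{h\in C(\close):h^->1\}$. The following hypotheses, which are those of \cite{HH}, are in force throughout.
\begin{itemize}
\item[$(\cH_A)$] The functions $a,p,q$ are Lipschitz on $\close$, with $a\ge0$, $1<p<q<N$ and $q/p<1+1/N$ there.
\item[$(\cH_B)$] The functions $c_1,c_2\in L^\infty(\Omega)$ and $r_1,r_2\in C_+(\close)$ satisfy $c_1>0$, $c_2\ge0$, $q<r_1\le p^*$ and $p^*-r_1=q^*-r_2$ everywhere. The set $\cC:=\{x\in\close:r_1(x)=p^*(x),\ r_2(x)=q^*(x)\}$ is nonempty.
\end{itemize}
Put
\[
\cH(x,t):=|t|^{p(x)}+a(x)|t|^{q(x)},\qquad
\cB(x,t):=B(x,t)t=c_1(x)|t|^{r_1(x)}+c_2(x)a(x)^{\frac{r_2(x)}{q(x)}}|t|^{r_2(x)}.
\]
We work in $X:=W_0^{1,\cH}(\Omega)$ with the norm $\|v\|:=\|\nabla v\|_{\cH}$ (see Section~\ref{S.pre}), and write
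\begin{equation}\label{S}
S:=\inf_{v\in X\setminus\{0\}}\frac{\|v\|}{\|v\|_{\cB}}>0.
\end{equation}

\subsection{The concentration-compactness principle}
Functions in $L^1(\Omega)$ are regarded as elements of the space $\mathcal M(\close)=C(\close)^*$ of Radon measures. The main theorem is \cite[Theorem 2.1]{HH}.

\begin{theorem}\label{T.ccp}
Suppose that $u_n\rightharpoonup u$ in $X$, and that $\cH(\cdot,|\nabla u_n|)\wstar\mu$ and $\cB(\cdot,u_n)\wstar\nu$ in $\mathcal M(\close)$. Then there are an at most countable family of distinct points $\{x_i\}_{i\in I}\subset\cC$ and numbers $\mu_i,\nu_i\in(0,\infty)$ such that
\begin{gather}
\nu=\cB(\cdot,u)+\sum_{i\in I}\nu_i\delta_{x_i},\label{nu}\\
\mu\ge\cH(\cdot,|\nabla u|)+\sum_{i\in I}\mu_i\delta_{x_i},\label{mu}\\
S\min\Big\{\nu_i^{\frac1{p^*(x_i)}},\nu_i^{\frac1{q^*(x_i)}}\Big\}\le\max\Big\{\mu_i^{\frac1{p(x_i)}},\mu_i^{\frac1{q(x_i)}}\Big\}\quad\text{for all }i\in I.\label{numu}
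\end{gather}
\end{theorem}

\subsection{The multiplicity of solutions}
Solutions of \eqref{P} are weak solutions in $X$. Let $F(x,t):=\int_0^tf(x,s)\diff s$. Conditions on $f$ and $F$ are required for a.a.\ $x\in\Omega$ and all $t\in\R$ unless stated otherwise.
\begin{itemize}
\item[$(\mathcal M)$] The function $M:[0,\infty)\to\R$ is continuous and nondecreasing on $[0,\tau_0)$ for some $\tau_0>0$, and $m_0:=M(0)>0$.
\item[$(\mathcal F_0)$] $|f(x,t)|\le C_1(1+|t|^{\alpha(x)-1})$, where $\alpha\in C_+(\close)$, $q^+<\alpha^-$ and $\alpha<r_1$ on $\close$.
\item[$(\mathcal F_1)$] $f(x,\cdot)$ is odd.
\end{itemize}

\subsubsection{Problems of a generalized concave-convex type}
Here we assume:
\begin{itemize}
\item[$(\mathcal F_2')$] $F\ge0$, and $F(x,t)\ge C_2|t|^{\sigma(x)}$ for $x$ in a ball $\Omega_0\subset\Omega$, where $C_2>0$, $\sigma\in C_+(\close)$ and $\sigma^+<p^-$.
\end{itemize}

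\begin{theorem}\label{T.cc}
Assume $(\mathcal M)$, $(\mathcal F_0)$, $(\mathcal F_1)$, $(\mathcal F_2')$, and let $\theta=1$. There are $\lambda_*,C>0$ such that, for each $\lambda\in(0,\lambda_*)$, problem \eqref{P} has infinitely many solutions $u_\lambda$ with $\|u_\lambda\|\le C\lambda^{1/q^+}$. In particular, these solutions tend to $0$ in $X$ as $\lambda\to0^+$.
\end{theorem}

\subsubsection{Problems of a generalized superlinear type}
Let $\kappa_1\ge0$ be the largest constant such that $\kappa_1\into|v|^{p(x)}\diff x\le\into|\nabla v|^{p(x)}\diff x$ on $C_c^\infty(\Omega)$, and hence on $X$. We assume:
\begin{itemize}
\item[$(\mathcal F_3)$] $\beta F(x,t)-f(x,t)t\le\frac{(\beta-q^+)\kappa_1}{q^+}|t|^{p(x)}+e(x)$ for some $\beta\in[q^+,r_1^-)$ and $e\in L^1(\Omega)$.
\item[$(\mathcal F_4)$] For some ball $\Omega_0\subset\Omega$, $F(x,t)/|t|^{q^+_{\Omega_0}}\to\infty$ as $|t|\to\infty$, uniformly for a.a.\ $x\in\Omega_0$.
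\end{itemize}

\begin{theorem}\label{T.sl}
Assume $(\mathcal F_0)$, $(\mathcal F_1)$, $(\mathcal F_3)$, $(\mathcal F_4)$ and $c_1^{-\alpha/(r_1-\alpha)}\in L^1(\Omega)$, and let $M\equiv1$ and $\lambda=1$. For every $n\in\N$ there is $\theta_n>0$ such that \eqref{P} has at least $n$ pairs of nontrivial solutions whenever $0<\theta<\theta_n$.
\end{theorem}

\begin{remark}
Theorem~\ref{T.cc} contains \cite[Theorem 2.3]{HH}, which also assumes $\kappa_1>0$ and upper bounds on $F$ and $r_1^-F-tf$. As in the proof given there, the limit $\lambda\to0^+$ concerns the solutions constructed. Since we allow $\kappa_1=0$, Theorem~\ref{T.sl} contains both \cite[Theorem 2.5]{HH} and \cite[Theorem 2.6]{HH}.
\end{remark}

\section{Variable exponent spaces}\label{S.pre}

Put $\cG(x,t):=|t|^{p^*(x)}+a(x)^{q^*(x)/q(x)}|t|^{q^*(x)}$. For $\Phi\in\{\cH,\cB,\cG\}$ and a measurable scalar or vector function $v$, set
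\[
\rho_\Phi(v):=\into\Phi(x,|v|)\diff x,\qquad\|v\|_\Phi:=\inf\{\tau>0:\rho_\Phi(v/\tau)\le1\}.
\]
The space $L^\Phi(\Omega)$ consists of the functions with $\rho_\Phi(v)<\infty$, and $X$ is the completion of $C_c^\infty(\Omega)$ under $\|v\|_\cH+\|\nabla v\|_\cH$. We quote only the facts that underlie the statement of Theorem~\ref{T.ccp}.

\begin{proposition}[{\cite{CGHW}, \cite[Sections 2 and 3]{HW}}]\label{P.emb}
The space $X$ is separable and reflexive, $\|\nabla\cdot\|_\cH$ is an equivalent norm on it, and $X$ embeds continuously in $L^{\cG}(\Omega)$.
\end{proposition}

Since $\cB\le C(1+\cG)$, this gives $S>0$. For $\emptyset\ne U\subset\close$, define continuous increasing functions on $[0,\infty)$ by
\[
\psi_U(s):=\min\big\{s^{1/(r_1)_U^-},s^{1/(r_2)_U^+}\big\},\qquad
\varphi_U(s):=\max\big\{s^{1/p_U^-},s^{1/q_U^+}\big\}.
\]
Taking the powers of $\|v\|_\Phi$ out of the identity $\rho_\Phi(v/\|v\|_\Phi)=1$ gives the usual comparison
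\begin{equation}\label{normmod}
\psi_U(\rho_\cB(v))\le\|v\|_\cB,\qquad\|v\|_\cH\le\varphi_U(\rho_\cH(v))\qquad\text{if $v=0$ a.e.\ outside $U$.}
\end{equation}
For the same reason, $\rho_\Phi$ is bounded on bounded subsets of $L^\Phi(\Omega)$.

For $k>0$ let $G_kt:=\operatorname{sign}(t)(|t|-k)_+$. Then $|G_kt|\le|t|$ and $|t-G_kt|\le k$. For $v\in X$,
\begin{equation}\label{chain}
G_kv\in X\quad\text{and}\quad\nabla G_kv=\mathbf 1_{\{|v|>k\}}\nabla v.
\end{equation}
The formula is the Sobolev chain rule. To see that $G_kv\in X$, take $v_j\in C_c^\infty(\Omega)$ tending to $v$ in $X$. The functions $G_kv_j$ are Lipschitz with compact support, are bounded in the reflexive space $X$, and tend to $G_kv$ in $L^1(\Omega)$.

\section{Proof of the Concentration-Compactness Principle}\label{S.ccp}

Call a Carath\'eodory function $g$ \emph{subcritical} if $|g|\le C(1+\cG)^\gamma$ for some constants $C>0$ and $\gamma\in(0,1)$. With the bounded function $b:=a^{1/q}$ we have
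\begin{align*}
\cG&=|t|^{p^*}+|bt|^{q^*},&\cH&=|t|^p+|bt|^q,\\
\cB&=c_1|t|^{r_1}+c_2|bt|^{r_2},&|B|&=c_1|t|^{r_1-1}+c_2b|bt|^{r_2-1}.
\end{align*}
Comparing exponents, we see that $\cH$ and $B$ are subcritical. So is $\eta\cB$ if $\eta\in C(\close)$ has support disjoint from $\cC$.

\begin{lemma}\label{L.sub}
If $g$ is subcritical and $u_n\rightharpoonup u$ in $X$, then $g(\cdot,u_n)\to g(\cdot,u)$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Since $X\hookrightarrow W_0^{1,p^-}(\Omega)$, Rellich's theorem shows that every subsequence of $\{u_n\}$ has a further subsequence tending to $u$ a.e. By Proposition~\ref{P.emb}, $\{g(\cdot,u_n)\}$ is bounded in $L^{1/\gamma}(\Omega)$, hence uniformly integrable. Vitali's theorem gives the claim.
\end{proof}

\begin{lemma}\label{L.key}
In the setting of Theorem~\ref{T.ccp}, the measure $\bar\nu:=\nu-\cB(\cdot,u)$ is nonnegative. For every nonempty relatively open $U\subset\close$ and every Borel set $E\subset U$,
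\begin{equation}\label{key}
S\,\psi_U(\bar\nu(E))\le\varphi_U(\mu(E)).
\end{equation}
\end{lemma}

\begin{proof}
By the mean value theorem,
\begin{equation}\label{mvt}
0\le\cB(x,t)-\cB(x,G_kt)\le k\,r_2^+|B(x,t)|.
\end{equation}
So for fixed $k$ this difference is subcritical, as is $\cH(x,G_kt)$. Lemma~\ref{L.sub} gives, as $n\to\infty$,
\begin{equation}\label{tails}
\cB(\cdot,G_ku_n)\wstar\bar\nu+\cB(\cdot,G_ku),\qquad\rho_\cH(G_ku_n)\to\rho_\cH(G_ku).
\end{equation}
By dominated convergence, $\rho_\cB(G_ku)\to0$ and $\rho_\cH(G_ku)\to0$ as $k\to\infty$. In particular $\bar\nu$ is a limit of nonnegative measures, so $\bar\nu\ge0$.

Let $K\subset E\subset V\subset U$ with $K$ compact and $V$ relatively open. Fix $\eta\in C_c^\infty(\R^N)$ with $\mathbf 1_K\le\eta\le\mathbf 1_V$ on $\close$. By \eqref{S} and \eqref{chain},
\[
S\|\eta\,G_ku_n\|_\cB\le\|\eta\nabla u_n\|_\cH+\|\nabla\eta\|_\infty\|G_ku_n\|_\cH.
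\]
Since $\cB(x,\eta t)\ge\eta^{r_2^+}\cB(x,t)$ and $\cH(x,\eta t)\le\eta\,\cH(x,t)$, it follows from \eqref{normmod} that
\[
S\,\psi_U\Big(\into\eta^{r_2^+}\cB(x,G_ku_n)\diff x\Big)
\le\varphi_U\Big(\into\eta\,\cH(x,|\nabla u_n|)\diff x\Big)+\|\nabla\eta\|_\infty\,\varphi_{\close}\big(\rho_\cH(G_ku_n)\big).
\]
Let $n\to\infty$ and then $k\to\infty$. By \eqref{tails} the last term disappears, and we obtain
\[
S\,\psi_U(\bar\nu(K))\le S\,\psi_U\Big(\int_{\close}\eta^{r_2^+}\diff\bar\nu\Big)\le\varphi_U\Big(\int_{\close}\eta\diff\mu\Big)\le\varphi_U(\mu(V)).
\]
Both measures are regular, so taking the supremum over $K$ and the infimum over $V$ proves \eqref{key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.ccp}}]
The set $D:=\{x\in\close:\mu(\{x\})>0\}$ is at most countable. We first show that $\bar\nu(\close\setminus D)=0$.

Fix $\varepsilon>0$. Since $q<r_1$, each $x\in\close$ has a relatively open neighborhood $U$ with $s:=q_U^+<r:=(r_1)_U^-$. If $E\subset U$ is Borel and $\mu(E)<\min\{1,S^s\}$, then \eqref{key} forces $\bar\nu(E)<1$, and so reads
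\[
\bar\nu(E)\le S^{-r}\mu(E)^{r/s}.
\]
Now $r/s>1$, and $\mu\big((B_\delta(x)\cap\close)\setminus D\big)\to\mu(\{x\}\setminus D)=0$ as $\delta\to0^+$, where $B_\delta(x)$ is the open ball of radius $\delta$ about $x$. Hence $x$ has a relatively open neighborhood $U_x$ such that $\bar\nu(E)\le\varepsilon\mu(E)$ for all Borel sets $E\subset U_x\setminus D$. Finitely many $U_x$ cover $\close$, so $\close\setminus D$ is a finite disjoint union of such sets $E$. Summing gives $\bar\nu(\close\setminus D)\le\varepsilon\mu(\close)$, and $\varepsilon$ is arbitrary.

Let $\{x_i\}_{i\in I}$ be the points of $D$ with $\nu_i:=\bar\nu(\{x_i\})>0$, and put $\mu_i:=\mu(\{x_i\})>0$. Then \eqref{nu} holds. If $\eta\in C(\close)$ has support disjoint from the closed set $\cC$, Lemma~\ref{L.sub} applied to $\eta\cB$ gives $\int_{\close}\eta\diff\bar\nu=0$. Hence every $x_i$ lies in $\cC$. Taking $E=\{x_i\}$ in \eqref{key} and shrinking $U$ to $x_i$ now gives \eqref{numu}.

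Finally, for $0\le\eta\in C(\close)$ the functional $v\mapsto\into\eta\,\cH(x,|\nabla v|)\diff x$ is convex and continuous on $X$, hence weakly lower semicontinuous. Thus $\mu\ge\cH(\cdot,|\nabla u|)$. Also $\mu\ge\sum_i\mu_i\delta_{x_i}$. These two lower bounds are mutually singular, and \eqref{mu} follows.
\end{proof}

\section{Proofs of Multiplicity Results}\label{S.mult}

Assume $(\mathcal F_0)$ and $(\mathcal F_1)$. Write $\varrho(u):=\rho_\cH(\nabla u)$, $J(u):=\into\mathcal A(x,\nabla u)\diff x$ and $\widehat B(x,t):=\int_0^tB(x,s)\diff s$. Then
\begin{equation}\label{J}
\frac{\|u\|^{p^-}-1}{q^+}\le\frac{\varrho(u)}{q^+}\le J(u)\le\varrho(u),\qquad0\le\widehat B\le\frac{\cB}{r_1^-}.
\end{equation}
By \cite[Section 3, in particular Theorem 3.3]{CGHW}, $J$ is of class $C^1$ and $J'$ has the property $(\mathrm S_+)$: if $u_n\rightharpoonup u$ and $\limsup_n\langle J'(u_n),u_n-u\rangle\le0$, then $u_n\to u$ in $X$.

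The functions $f$, $tf$ and $F$ are subcritical, and
\[
(|f(x,t)|+|B(x,t)|)\,|s|\le C\big(1+\cG(x,t)+\cG(x,s)\big).
\]
So $u\mapsto f(\cdot,u)$ and $u\mapsto B(\cdot,u)$ map bounded subsets of $X$ to bounded subsets of $X^*$. By Proposition~\ref{P.emb} and the usual dominated convergence argument, the even functional
\[
\Psi_{\lambda,\theta}(u):=J(u)-\lambda\into F(x,u)\diff x-\theta\into\widehat B(x,u)\diff x
\]
is of class $C^1$. From \eqref{S} and \eqref{normmod} with $U=\close$ we get, for $v\in X$,
\begin{equation}\label{omega}
\rho_\cB(v)\le\omega(\varrho(v))\,\varrho(v),\qquad
\omega(s):=\big(1+S^{-r_2^+}\big)\big(s^{r_1^-/q^+-1}+s^{r_2^+/p^--1}\big).
\end{equation}
Since $(\mathcal F_0)$ implies $q^+<r_1^-$, the function $\omega$ is continuous and increasing, with $\omega(0)=0$. One compactness lemma serves both theorems.

\begin{lemma}\label{L.PS}
Let $\lambda,\theta,K\ge0$ with $\theta\omega(K)<1$. If $\{u_n\}$ is bounded in $X$, $\Psi_{\lambda,\theta}'(u_n)\to0$ and $\limsup_n\theta\rho_\cB(u_n)\le K$, then $\{u_n\}$ has a convergent subsequence.
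\end{lemma}

\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$ and $\rho_\cB(u_n)\to\rho_\cB(u)+d$, where $\theta d\le K$. For fixed $k$, the difference in \eqref{mvt}, the function $\cB(x,t)-B(x,t)G_kt=B(x,t)(t-G_kt)$ and the function $f(x,t)G_kt$ are subcritical. Letting $n\to\infty$ and then $k\to\infty$, we obtain from Lemma~\ref{L.sub} and dominated convergence that
\[
\rho_\cB(G_ku_n)\to d,\qquad\into B(x,u_n)G_ku_n\diff x\to d,\qquad\into f(x,u_n)G_ku_n\diff x\to0.
\]
In particular $d\ge0$. By \eqref{chain}, $\langle J'(u_n),G_ku_n\rangle=\varrho(G_ku_n)$ and $\|G_ku_n\|\le\|u_n\|$. Testing $\Psi'_{\lambda,\theta}(u_n)$ with $G_ku_n$ therefore gives $\varrho(G_ku_n)\to\theta d$ in the same iterated limit. Now \eqref{omega} with $v=G_ku_n$ yields $d\le\omega(\theta d)\theta d\le\theta\omega(K)d$, so $d=0$.

Put $h_n:=\lambda f(\cdot,u_n)+\theta B(\cdot,u_n)$ and $h:=\lambda f(\cdot,u)+\theta B(\cdot,u)$. By Lemma~\ref{L.sub} and $d=0$, we have $\into h_nu_n\diff x\to\into hu\diff x$. Moreover $h_n\to h$ in $L^1(\Omega)$ and $\{h_n\}$ is bounded in $X^*$, so $\into h_nu\diff x\to\into hu\diff x$ by density of $C_c^\infty(\Omega)$. Hence $\langle J'(u_n),u_n-u\rangle\to0$, and $(\mathrm S_+)$ applies.
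\end{proof}

Recall that $\Phi\in C^1(X,\R)$ satisfies $(\mathrm{PS})_c$ if every sequence with $\Phi(u_n)\to c$ and $\Phi'(u_n)\to0$ has a convergent subsequence. We use two classical results: Clark's theorem (\cite{Clark}, \cite[Chapter 9]{Rab}) and the symmetric mountain pass theorem (\cite{AR}, in the form used in \cite{SX}).

\begin{proposition}\label{P.minimax}
Let $\Phi\in C^1(X,\R)$ be even, with $\Phi(0)=0$.
\begin{itemize}
\item[(i)] Suppose that $\Phi$ is bounded below and satisfies $(\mathrm{PS})_c$ for all $c$. Suppose that, for every $j\in\N$, it is negative on a sphere centered at $0$ in some $j$-dimensional subspace. Then $\Phi$ has infinitely many critical points in $\{\Phi<0\}$.
\item[(ii)] Let $Z$ be a closed subspace of finite codimension, and let $W$ be a subspace of dimension $\operatorname{codim}Z+n$. Suppose that $\inf\{\Phi(z):z\in Z,\ \|z\|=1\}>0$, that $\Phi(w)\to-\infty$ as $\|w\|\to\infty$ in $W$, and that $(\mathrm{PS})_c$ holds for all $c\le L$, where $L>\max_W\Phi$. Then $\Phi$ has at least $n$ pairs of nontrivial critical points.
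\end{itemize}
\end{proposition}

\subsection{The generalized concave-convex case}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.cc}}]
Fix $R\in(0,\tau_0)$ with $q^+\omega(2q^+R)\le m_0/2$. By \eqref{J}, \eqref{omega} and $(\mathcal F_0)$, there is $C_R>0$ such that
\begin{equation}\label{small}
\rho_\cB(u)\le\frac{m_0}2J(u)\quad\text{and}\quad\into F(x,u)\diff x\le C_R\qquad\text{whenever }J(u)\le2R.
\end{equation}
Let $M_0(s):=M(\min\{s,R\})\in[m_0,M(R)]$. Take a nonincreasing $C^1$ function $\chi$ equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Define
\[
P(u):=\into\big(\lambda F(x,u)+\widehat B(x,u)\big)\diff x\ge0,\qquad
T(u):=\int_0^{J(u)}M_0(s)\diff s-\chi(J(u))P(u).
\]
Then $T$ is even and of class $C^1$, and $T(0)=0$. By \eqref{small},
\begin{equation}\label{coercive}
T(u)\ge\frac{m_0}2J(u)-\lambda C_R\quad\text{for all }u\in X,
\end{equation}
so $T$ is coercive and bounded below.

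Let $\{u_n\}$ be a Palais--Smale sequence for $T$. It is bounded, and
\[
T'(u_n)=\gamma_nJ'(u_n)-\chi(J(u_n))P'(u_n),\qquad\gamma_n:=M_0(J(u_n))-\chi'(J(u_n))P(u_n)\ge m_0.
\]
Along a subsequence, $\chi(J(u_n))/\gamma_n\to\tau\in[0,1/m_0]$, and so $\Psi'_{\tau\lambda,\tau}(u_n)\to0$. Either $\tau=0$, or $J(u_n)\le2R$ for large $n$. In both cases $\limsup_n\tau\rho_\cB(u_n)\le R$, by \eqref{small}. Since $\tau\omega(R)\le1/2$, Lemma~\ref{L.PS} gives a convergent subsequence.

Let $W\subset C_c^\infty(\Omega_0)$ be a nonzero finite-dimensional subspace. For $w\in W$ with $\|w\|=1$ and small $s>0$ we have $J(sw)\le s^{p^-}\le R$, and thus
\[
T(sw)\le M(R)s^{p^-}-\lambda C_2s^{\sigma^+}\into|w|^{\sigma(x)}\diff x.
\]
The integral has a positive minimum on the unit sphere of $W$, and $\sigma^+<p^-$. So $T<0$ on a small sphere of $W$.

By Proposition~\ref{P.minimax}(i), $T$ has infinitely many critical points $u$ with $T(u)<0$. By \eqref{coercive} they satisfy $J(u)<2\lambda C_R/m_0$. If $\lambda<\lambda_*:=m_0R/(2C_R)$, then $J(u)<R$, and $T'(u)=0$ is the weak form of \eqref{P} with $\theta=1$. Finally, \eqref{normmod} and \eqref{J} give $\|u\|\le\varphi_{\close}(2q^+\lambda C_R/m_0)\le C\lambda^{1/q^+}$.
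\end{proof}

\subsection{The generalized superlinear case}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.sl}}]
The solutions are the critical points of $\Psi_\theta:=\Psi_{1,\theta}$. We check the hypotheses of Proposition~\ref{P.minimax}(ii), with $Z$, $W$ and $L$ independent of $\theta$.

Let $\{\ell_j\}$ be dense in $X^*$, and let $Z_k:=\bigcap_{j\le k}\ker\ell_j$. Any sequence of unit vectors $z_k\in Z_k$ tends weakly to $0$, so $\into F(x,z_k)\diff x\to0$ by Lemma~\ref{L.sub}. Hence, for some $Z:=Z_k$, we have $\into F(x,z)\diff x\le1/(3q^+)$ on the unit sphere of $Z$. By \eqref{J} and \eqref{omega}, $\Psi_\theta\ge1/(3q^+)$ on that sphere provided that $3q^+\theta\omega(1)\le1$.

Take a subspace $W\subset C_c^\infty(\Omega_0)$ of dimension $\operatorname{codim}Z+n$, and put $s:=q^+_{\Omega_0}$. By $(\mathcal F_0)$ and $(\mathcal F_4)$, for each $\Lambda>0$ there is $C_\Lambda$ such that $F(x,t)\ge\Lambda|t|^s-C_\Lambda$ for a.a.\ $x\in\Omega_0$ and all $t$. So for $w\in W$ with $\|w\|\ge1$,
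\[
\Psi_\theta(w)\le\Psi_0(w)\le\|w\|^s-\Lambda\into|w|^s\diff x+C_\Lambda|\Omega_0|.
\]
All norms on $W$ are equivalent, so for large $\Lambda$ the right side tends to $-\infty$ as $\|w\|\to\infty$. Put
\[
L:=1+\max_W\Psi_0,\qquad K:=\frac{\beta L+\|e\|_{L^1(\Omega)}}{1-\beta/r_1^-}.
\]

Now let $\theta>0$, $\Psi_\theta(u_j)\to c\le L$ and $\Psi_\theta'(u_j)\to0$. By $(\mathcal F_3)$, \eqref{J} and the definition of $\kappa_1$,
\[
\beta\Psi_\theta(u_j)-\langle\Psi_\theta'(u_j),u_j\rangle\ge\Big(1-\frac\beta{r_1^-}\Big)\theta\rho_\cB(u_j)-\|e\|_{L^1(\Omega)}.
\]
Therefore
\begin{equation}\label{Bbound}
\theta\rho_\cB(u_j)\le K+o(1)(1+\|u_j\|).
\end{equation}
According as $c_1|t|^{r_1-\alpha}\le1$ or not, $|t|^\alpha$ is at most $c_1^{-\alpha/(r_1-\alpha)}$ or at most $c_1|t|^{r_1}$. Hence, with constants independent of $j$,
\[
J(u_j)=\Psi_\theta(u_j)+\into\big(F(x,u_j)+\theta\widehat B(x,u_j)\big)\diff x\le C\big(1+\rho_\cB(u_j)\big)\le C'(1+\|u_j\|).
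\]
By \eqref{J} and $p^->1$, the sequence is bounded. Then \eqref{Bbound} and Lemma~\ref{L.PS} give $(\mathrm{PS})_c$ provided that $\theta\omega(K)<1$. The theorem follows with $\theta_n:=\min\{1/(3q^+\omega(1)),\,1/\omega(K)\}$.
\end{proof}

\end{document}
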